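\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\nadir}{\mathsf{nadir}}
\newcommand{\qall}{q_{\mathrm{All}}}
\newcommand{\zerodet}{\texttt{0-Det}\xspace}
\newcommand{\existsdet}{\texttt{$\exists$-Det}\xspace}
\newcommand{\foralldet}{\texttt{$\forall$-Det}\xspace}
\newcommand{\unidet}{\texttt{Uniform-Det}\xspace}

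\title{Uniform Determinization of One-Counter Nets\\ is Undecidable, but Semi-Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A One-Counter Net (OCN) is a finite automaton with a non-negative counter and no zero tests. Almagor and Yeshurun defined four notions of determinizability for OCNs. They proved three of them undecidable and left open the strictest one, \unidet, which asks for a single deterministic net that is equivalent to the given net from every initial counter value.

We prove that \unidet is undecidable, already over two letters, and we find its exact degree: it is $\Sigma^0_1$-complete, as are two of the other notions. The fourth notion lies in $\Pi^0_2$ and is neither semi-decidable nor co-semi-decidable.

The upper bounds come from a decidability result. Although inclusion of a deterministic net in an OCN is undecidable, we show that \emph{equivalence} of the two is decidable, and is Ackermann-complete.
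\end{abstract}

\section{Introduction}

A One-Counter Net (OCN) reads a word while adding integers to a counter, and a run is blocked if the counter would drop below zero. An OCN $\cA$ thus has a language $\lang(\cA,c)$ for each initial counter value $c\in\bbN$.

Nondeterminism is expensive in this model. Inclusion between OCNs is undecidable~\cite{HMT13} and universality is Ackermann-complete, whereas both problems are tractable for deterministic OCNs (DOCNs)~\cite{HT18,ABHT20}. One would therefore like to recognize the nets that can be made deterministic, and to construct their deterministic equivalents.

\paragraph*{OCN Determinization}
Call a language a \emph{DOCN language} if it equals $\lang(\cD,0)$ for some DOCN $\cD$. Almagor and Yeshurun~\cite{AY22} distinguish four properties of an OCN $\cA$, and we use the same names for the corresponding decision problems.
\begin{itemize}
\item \existsdet: $\lang(\cA,c)$ is a DOCN language for some $c$.
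\item \zerodet: $\lang(\cA,0)$ is a DOCN language.
\item \foralldet: $\lang(\cA,c)$ is a DOCN language for all $c$.
\item \unidet: a single DOCN $\cD$ satisfies $\lang(\cA,c)=\lang(\cD,c)$ for all $c$.
\end{itemize}
They prove that the first three problems are undecidable. For \unidet they prove Ackermann-hardness, and pose decidability as their main open question. Over a singleton alphabet, they show that \unidet is decidable and that the other three properties always hold.

\paragraph*{Paper Organization and Contribution}
We answer the open question in the negative, and give upper bounds for all four problems.

\begin{theorem}\label{thm:main}
Over every fixed alphabet with at least two letters, and also when the alphabet is part of the input, the following hold.
\begin{enumerate}
\item \unidet, \zerodet and \existsdet are $\Sigma^0_1$-complete.
\item \foralldet is in $\Pi^0_2$, and is hard for every Boolean combination of $\Sigma^0_1$ sets. In particular, it is in neither $\Sigma^0_1$ nor $\Pi^0_1$.
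\end{enumerate}
\end{theorem}

The lower bounds are proved in Section~\ref{sec:lower}. One reduction serves all four problems: from a Minsky machine we build an OCN that is \unidet if the machine halts, and is not even \existsdet otherwise.

The upper bounds are proved in Section~\ref{sec:upper}. To semi-decide determinizability, one enumerates DOCNs and checks each against $\cA$. The difficulty is the check, since the inclusion $\lang(\cD,0)\subseteq\lang(\cA,0)$ is undecidable even for deterministic $\cD$~\cite{HMT13,HT18}. We show that this inclusion becomes decidable once the opposite inclusion is known to hold. Consequently, equivalence between an OCN and a DOCN is decidable (Theorem~\ref{thm:equiv}). Section~\ref{sec:discussion} discusses what remains open, notably the exact degree of \foralldet.

\paragraph*{Related Work}
Our first reduction builds on~\cite{AY22}. From there we take the reversed encoding of runs of lossy counter machines, the observation that an equivalent DOCN cannot be blocked on such encodings, and the use of a $-1$ transition into a universal state. What we add is a prefix-closed form of the encoding, which lets one DOCN serve all initial values. Reversed lossy runs were also used for determinization of timed and register automata~\cite{CLP}. The underlying undecidability result for lossy machines is from~\cite{Mayr03,Sch10}. Our second reduction detects faulty runs of a Minsky machine as in~\cite{ABK11,ABHT20}.

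Universality of OCNs is decided by applying Dickson's Lemma to vectors of maximal counter values~\cite{JEM99,HT18}, and one step of our equivalence procedure adapts that argument. Equivalence is known to be decidable when both nets are boundedly ambiguous~\cite{CH22} or history-deterministic~\cite{PT23}. In our result one net is unrestricted; to our knowledge this case had not been settled.

Finally, \cite{AY22} compares \unidet with determinization of tropical weighted automata. That problem has since been shown decidable, and even primitive recursive~\cite{AAS26a,AAS26b}. By Theorem~\ref{thm:main}, the two problems lie on different sides of the decidability border.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Nets}
An OCN is a tuple $\cA=\langle\Sigma,Q,q_0,\delta,F\rangle$ with a finite alphabet $\Sigma$, a finite set of states $Q$, an initial state $q_0$, a finite set of transitions $\delta\subseteq Q\times\Sigma\times\bbZ\times Q$, and accepting states $F\subseteq Q$. It is \emph{deterministic} if each state has at most one outgoing transition per letter.

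The integer on a transition is its \emph{effect}. For a path $\pi$, we write $\eff(\pi)$ for the sum of its effects and $\nadir(\pi)\le0$ for the least effect of a prefix of $\pi$. A \emph{configuration} is a pair $(q,x)\in Q\times\bbN$. A path $\pi$ from $q$ is a \emph{run} from $(q,x)$ if $x+\nadir(\pi)\ge0$. Thus paths ignore the counter and runs respect it. A word is accepted from $(q,x)$ if some run from $(q,x)$ reads it and ends in $F$, and $\lang(\cA,c)$ is the set of words accepted from $(q_0,c)$. Nets are \emph{monotone}: a run from $(q,x)$ is also a run from $(q,x')$ for all $x'\ge x$.

When constructing nondeterministic nets we allow several initial states, which a fresh initial state can simulate. We write $\qall$ for an accepting state that has loops of effect $0$ on all letters of $\Sigma$.

Any configuration $(q,x)$ can be made initial with counter $0$: add a fresh copy of $q$ whose outgoing effects are increased by $x$. This preserves determinism, and gives the following.

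\begin{observation}\label{obs:basic}
Every regular language is a DOCN language. If $L$ is a DOCN language, then so is $u^{-1}L=\{v: uv\in L\}$ for every word $u$. Moreover, \unidet implies \foralldet, which implies \zerodet, which implies \existsdet.
\end{observation}

\paragraph*{Counter machines}
A \emph{counter machine} has finitely many locations, an initial location $\ell_0$, counters $1,\dots,k$, and a set $\Delta$ of transitions $t=(\ell,Z,d,\ell')$, where $Z\subseteq\{1,\dots,k\}$ and $d=d(t)\in\{-1,0,1\}^k$. The transition is enabled in $(\ell,a)$, for $a\in\bbN^k$, if $a_i=0$ for all $i\in Z$ and $a+d\ge0$. It leads to $(\ell',a+d)$. In a \emph{lossy counter machine} (LCM) it may lead to any $(\ell',b)$ with $0\le b\le a+d$. Runs start in $(\ell_0,0)$.

A \emph{Minsky machine} is a non-lossy machine with a halting location that has no outgoing transitions. Every other location has either a single transition, which increments one counter, or two transitions, which respectively decrement a counter and test that counter for zero. Halting of Minsky machines is $\Sigma^0_1$-complete~\cite{Min67}. Hardness for arithmetical classes always refers to many-one reductions.

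\paragraph*{Tools}
A \emph{2-VASS} is defined like an OCN, with two non-negative counters and effects in $\bbZ^2$. We write PA for Presburger Arithmetic.

\begin{fact}[\cite{LS04,BFGHM15}]\label{fact:vass}
Given a 2-VASS and states $s,s'$, one can compute in elementary time a PA formula defining the tuples $(x,y,x',y')$ such that some run leads from $(s,x,y)$ to $(s',x',y')$.
\end{fact}

\begin{fact}[\cite{Opp78}]\label{fact:pa}
PA admits quantifier elimination in elementary time. Hence PA sentences can be decided in elementary time, and every PA-definable subset of $\bbN$ is ultimately periodic, with a threshold and a period computable in elementary time.
\end{fact}

A function is \emph{Ackermannian} if it is the Ackermann function applied to a primitive recursive function. The class Ackermann consists of the problems solvable in Ackermannian time. An elementary function of an Ackermannian bound is again bounded by an Ackermannian function~\cite{Sch16}.

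Let $\Theta$ be a finite set. A sequence $(\theta_0,X_0),(\theta_1,X_1),\dots$ over $\Theta\times(\bbN\cup\{-1\})^d$ is \emph{bad} if there are no $i<j$ with $\theta_i=\theta_j$ and $X_i\le X_j$ componentwise.

\begin{fact}[\cite{FFSS11,Sch16}]\label{fact:dickson}
The length of a bad sequence in which all entries of $X_i$ are at most $\kappa(i+1)$, for every $i$, is bounded by a fixed Ackermannian function of $|\Theta|+d+\kappa$.
\end{fact}

\section{Lower Bounds for Determinization}\label{sec:lower}

We first construct a prefix-closed OCN language that is regular if a given machine halts, and is not a DOCN language otherwise. We then use it in two reductions, and finally reduce the alphabet to two letters.

The starting point is the following known lemma. We include its proof because we need it as a many-one reduction.

\begin{lemma}[\cite{Mayr03,Sch10}]\label{lem:lcm}
From a Minsky machine $\cM$ one can construct an LCM $\cM'$ that has finitely many reachable configurations iff $\cM$ halts.
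\end{lemma}
\begin{proof}
By adding a counter that counts steps, assume that the sum of the counters of $\cM$ is unbounded if $\cM$ does not halt. The LCM $\cM'$ has an additional \emph{budget} counter $b$. Every increment of $\cM$ also decrements $b$, and every decrement of $\cM$ also increments $b$. From each incrementing location, a test $b=0$ leads to a new location $r$. Loops on $r$ move one unit from a counter of $\cM$ to $b$. A \emph{restart} transition from $r$ to $\ell_0$ tests all counters of $\cM$ for zero and increments $b$. Only restarts can increase the sum of all counters, and they split a run into rounds.

If $\cM$ does not halt, then a lossless round with initial budget $m$ exhausts its budget and can restart with budget $m+1$. So infinitely many configurations are reachable.

Suppose that $\cM$ halts, and that the sum of its counters never exceeds $S$. A round with initial budget $S+1$ simulates $\cM$ exactly, with $b\ge1$, until a loss occurs. It can therefore restart only after a loss. By induction on the rounds, the sum of all counters of $\cM'$ never exceeds $S+1$.
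\end{proof}

\subsection{A Prefix-Closed Encoding}\label{sec:encoding}

Fix a Minsky machine $\cM$, and let $\cM'$ be the LCM of Lemma~\ref{lem:lcm}, with transitions $\Delta$ and $k$ counters. Let $\Gamma=\Delta\cup\{z_1,\dots,z_k\}$ and $\Sigma=\Gamma\cup\{\$\}$. For $a\in\bbN^k$, put $[a]=z_1^{a_1}\cdots z_k^{a_k}$. A run of $\cM'$ with transitions $t_1,\dots,t_n$ and counter vectors $a^0=0,a^1,\dots,a^n$ is encoded, in reverse, by
\begin{equation}\label{eq:code}
[a^n]\,t_n\,[a^{n-1}]\cdots t_1\,[a^0].
\end{equation}
Let $V\subseteq\Gamma^*$ be the set of encodings of runs, and define
\[
K_\cM=\Sigma^*\setminus V\$\Sigma^*.
\]
This language is prefix-closed and contains $\Gamma^*$. For $u\in\Gamma^*$, we have $u\$\in K_\cM$ iff $u\notin V$.

\begin{lemma}\label{lem:net}
One can construct an OCN $\cN_\cM$ with $\lang(\cN_\cM,0)=K_\cM$.
\end{lemma}
\begin{proof}
Let $U$ be the set of words of the form~\eqref{eq:code} in which $t_1\cdots t_n$ is a path from $\ell_0$, $a^0=0$, and each $a^{j-1}$ passes the zero tests of $t_j$. The set $U$ is regular and contains $V$. A word of $U$ is outside $V$ iff $a^j_i>a^{j-1}_i+d_i(t_j)$ for some $i$ and $j$.

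The net $\cN_\cM$ is the union of a finite automaton for $\Sigma^*\setminus U\$\Sigma^*$, with all effects $0$, and one checker for each counter $i$. The checker has states $\mathit{wait}$, $\mathit{up}$, $\mathit{down}$ and $\qall$. The first two are initial and only the last is accepting. Its transitions are as follows, with effect $0$ unless stated otherwise.
\begin{itemize}
\item $\mathit{wait}$ loops on $\Gamma$, and may move to $\mathit{up}$ on any letter of $\Delta$.
\item $\mathit{up}$ loops on $z_1,\dots,z_k$, with effect $+1$ on $z_i$. On $t\in\Delta$ it moves to $\mathit{down}$ with effect $-d_i(t)-1$.
\item $\mathit{down}$ loops on $z_1,\dots,z_k$, with effect $-1$ on $z_i$. It moves to $\qall$ on any letter of $\Delta\cup\{\$\}$.
\end{itemize}
On a word $u\$v$ with $u\in U$, the accepting paths of the checker correspond to the indices $j$. The path for $j$ has effect $a^j_i-d_i(t_j)-1-a^{j-1}_i$, and all its increments precede all its decrements. It is therefore a run from counter $0$ iff this effect is non-negative. Hence some checker accepts $u\$v$ iff $u\notin V$. The words outside $U\$\Sigma^*$ all belong to $K_\cM$, and are accepted by the finite automaton.
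\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $\cM$ halts, then $K_\cM$ is regular. Otherwise, $K_\cM$ is not a DOCN language.
\end{lemma}
\begin{proof}
If $\cM$ halts, then the runs of $\cM'$ are the paths from a fixed vertex of a finite graph. So $V$ is regular, and hence so is $K_\cM$.

Conversely, let $K_\cM=\lang(\cD,0)$ for a DOCN $\cD$ with $m$ states and effects in $[-W,W]$. We show that $\cM$ halts. Since $\Gamma^*\subseteq K_\cM$, the net $\cD$ has a run on every word of $\Gamma^*$. Consider the part of $\cD$ that is reachable using letters of $\Gamma$, with only these letters. It has no negative cycle, since repeating such a cycle would block the run. So every path in it has effect at least $-mW$.

It follows that once the counter reaches $(m+1)W$, it cannot block further letters of $\Gamma$, nor a final $\$$. A finite automaton can simulate $\cD$ exactly until that moment, and track only the state of $\cD$ afterwards. Thus $\{u\in\Gamma^*:u\$\in K_\cM\}=\Gamma^*\setminus V$ is regular, and so is $V$.

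If $\cM$ did not halt, some counter $i$ of $\cM'$ would be unbounded. Then $V$ would contain words~\eqref{eq:code} with $n\ge1$ and arbitrarily large $a^n_i$. Pumping up the letters $z_i$ in the first block would give a word of $V$ with $a^n_i>a^{n-1}_i+1$, which is impossible.
\end{proof}

\subsection{Undecidability of \unidet}

Intuitively, a DOCN can recognize a regular prefix-closed language by paying one unit at the moment the input leaves it. With one spare unit, the same DOCN accepts everything. We make the nondeterministic net behave in the same way, and let a prefix of the input use up the initial counter.

\begin{theorem}\label{thm:gap}
From a Minsky machine $\cM$ one can construct an OCN $\cA$ that is \unidet if $\cM$ halts, and is not \existsdet otherwise. In particular, all four determinization problems are $\Sigma^0_1$-hard.
\end{theorem}
\begin{proof}
Let $s$ be the initial state of $\cN_\cM$, and let $@,\#\notin\Sigma$. Add to $\cN_\cM$ a non-accepting initial state $\iota$ with the transitions
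\[
(\iota,@,-1,\iota),\qquad(\iota,\#,0,s),\qquad(\iota,\#,-1,\qall).
\]
The resulting net $\cA$ satisfies
\begin{equation}\label{eq:gap}
\lang(\cA,c)=@^c\#K_\cM\ \cup\ \bigcup_{m<c}@^m\#\Sigma^*.
\end{equation}

If $\cM$ does not halt, then for every $c$ the quotient $(@^c\#)^{-1}\lang(\cA,c)=K_\cM$ is not a DOCN language. By Observation~\ref{obs:basic}, $\cA$ is not \existsdet.

If $\cM$ halts, take a complete DFA for $K_\cM$ with all states reachable. Since $K_\cM$ is prefix-closed and nonempty, the initial state is accepting, and no transition leads from a rejecting state to an accepting one. Give effect $-1$ to the transitions from accepting to rejecting states, and effect $0$ to all others. Then declare all states accepting. This yields a DOCN $\cE$ with $\lang(\cE,0)=K_\cM$ and $\lang(\cE,c)=\Sigma^*$ for all $c\ge1$.

Add to $\cE$ a non-accepting initial state $\iota$, with the loop $(\iota,@,-1,\iota)$ and a $\#$-transition of effect $0$ to the initial state of $\cE$. For every $c$, the language of this DOCN from counter $c$ is given by~\eqref{eq:gap}. So $\cA$ is \unidet.

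The last claim follows from the implications in Observation~\ref{obs:basic}.
\end{proof}

\subsection{A Stronger Lower Bound for \foralldet}

The universal quantifier in \foralldet can also express non-halting. We arrange that the language of Section~\ref{sec:encoding} is exposed only when the initial counter matches the running time of a second machine.

\begin{lemma}\label{lem:clause}
From Minsky machines $\cM_1,\cM_2$ one can construct an OCN $\cB$ that is \foralldet iff $\cM_1$ does not halt or $\cM_2$ halts.
\end{lemma}
\begin{proof}
Let $K=K_{\cM_2}\subseteq\Sigma^*$, and use the transitions of $\cM_1$ as fresh letters. A \emph{candidate} is a sequence $u$ of these transitions that forms a path from the initial to the halting location. For a prefix $u'$ of $u$, let $e_i(u')$ be the sum of its updates to counter $i$. A candidate is the halting run of $\cM_1$ iff it has no prefix $u'$ such that, for some $i$,
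\begin{itemize}
\item $e_i(u')\le-1$, or
\item $e_i(u')\ge1$ and the next transition tests counter $i$ for zero.
\end{itemize}

The net $\cB$ reads words $u\#v$ with $v\in\Sigma^*$, and checks in its finite control that $u$ is a candidate. It has no accepting states before the $\#$. At the start it chooses one of the following modes.
\begin{itemize}
\item \emph{Main mode.} Every letter of $u$ has effect $-2$. On $\#$, the net moves either to the initial state of $\cN_{\cM_2}$ with effect $0$, or to $\qall$ with effect $-1$.
\item \emph{Checking mode $(i,s)$}, for a counter $i$ and $s\in\{-1,+1\}$. The net guesses a prefix $u'$ of $u$, which for $s=+1$ must be followed by a zero test of counter $i$. A letter $t$ of $u'$ has effect $-2+s\,d_i(t)$, and the other letters of $u$ have effect $-2$. On $\#$, the net moves to $\qall$ with effect $-1$.
\end{itemize}
The counter never increases while $u\#$ is read, so a path on $u\#$ is a run iff its final counter value is non-negative. Starting from $c$, this value is $c-2|u|$ or $c-2|u|-1$ in the main mode, and $c-2|u|-1+s\,e_i(u')$ in a checking mode. For a candidate $u$, the quotient $(u\#)^{-1}\lang(\cB,c)$ is therefore
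\begin{itemize}
\item $\Sigma^*$, if $c>2|u|$, or if $c=2|u|$ and $u$ is not the halting run;
\item $K$, if $c=2|u|$ and $u$ is the halting run;
\item $\Sigma^*$ or $\emptyset$, if $c<2|u|$.
\end{itemize}
Moreover, the quotient is empty when $|u|>c$, as each letter of $u$ costs at least $1$.

Thus $\lang(\cB,c)$ is a finite union of languages $u\#\Sigma^*$, together with $u_0\#K$ if $\cM_1$ has a halting run $u_0$ and $c=2|u_0|$. If $\cM_1$ does not halt or $\cM_2$ halts, this union is regular for every $c$, by Lemma~\ref{lem:dichotomy}. Otherwise, $\lang(\cB,2|u_0|)$ has the quotient $K$, which is not a DOCN language.
\end{proof}

\begin{theorem}\label{thm:boolean}
\foralldet is hard for every Boolean combination of $\Sigma^0_1$ sets.
\end{theorem}
\begin{proof}
Membership in such a set is effectively a Boolean combination of halting statements. Write it in conjunctive normal form. A finite conjunction or disjunction of halting statements is effectively a halting statement, so each clause has the form treated in Lemma~\ref{lem:clause}. Let $\cB_1,\dots,\cB_r$ be the corresponding nets.

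Let $\cB$ read a fresh letter $j\in\{1,\dots,r\}$ with effect $0$, and continue as $\cB_j$. Then $\lang(\cB,c)=\bigcup_j j\cdot\lang(\cB_j,c)$, which is a DOCN language iff every $\lang(\cB_j,c)$ is one. So $\cB$ is \foralldet iff all clauses hold.
\end{proof}

\subsection{Binary Alphabet}

\begin{lemma}\label{lem:binary}
From an OCN $\cA$ one can construct an OCN $h(\cA)$ over $\{0,1\}$ that has exactly the same determinization properties. This remains true if $h(\cA)$ is viewed over a larger alphabet.
\end{lemma}
\begin{proof}
Fix an injection $h:\Sigma\to\{0,1\}^k$ with $k\ge1$, and extend it to words. The net $h(\cA)$ stores bits in its control, with effect $0$. On the last bit of a block $h(\sigma)$, it takes a $\sigma$-transition of $\cA$, and it accepts only at the end of a block. Then $\lang(h(\cA),c)=h(\lang(\cA,c))$ for all $c$. The construction preserves determinism, so each of the four properties passes from $\cA$ to $h(\cA)$.

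For the converse, it suffices to turn any DOCN $\cD$, with effects in $[-W,W]$, into a DOCN $\cD'$ with $\lang(\cD',c)=h^{-1}(\lang(\cD,c))$ for all $c$. The states of $\cD'$ are pairs $(p,r)$, where $p$ is a state of $\cD$ and $0\le r\le kW$ is a postponed increment. Initially $r=0$, and acceptance depends only on $p$. If $\cD$ has a path $\pi$ from $p$ to $p'$ reading $h(\sigma)$, then $\cD'$ has the transition
\[
\bigl((p,r),\ \sigma,\ r+\nadir(\pi),\ (p',\eff(\pi)-\nadir(\pi))\bigr).
\]
Let the configuration $((p,r),y)$ represent $(p,y+r)$. The transition above is enabled iff $\pi$ is a run from $(p,y+r)$, and it leads to a representation of $(p',y+r+\eff(\pi))$, as required.
\end{proof}

\section{Upper Bounds for Determinization}\label{sec:upper}

The main technical result of this section is the following.

\begin{theorem}\label{thm:equiv}
Given an OCN $\cA$ and a DOCN $\cD$, both of the following problems are decidable, and Ackermann-complete.
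\begin{enumerate}
\item Given also $c,c'\in\bbN$, is $\lang(\cA,c)=\lang(\cD,c')$?
\item Is $\lang(\cA,c)=\lang(\cD,c)$ for all $c\in\bbN$?
\end{enumerate}
\end{theorem}

Most of the work concerns initial values $c=c'=0$. The procedure first checks that $\lang(\cA,0)\subseteq\lang(\cD,0)$. This inclusion forces the counter of $\cA$ to be linearly bounded by that of $\cD$, as long as $\cD$ can still decrease substantially (Section~\ref{sec:draining}). We use this bound to show that a shortest word of $\lang(\cD,0)\setminus\lang(\cA,0)$ ends with a short suffix, read from a low counter value of $\cD$ (Section~\ref{sec:witness}). On the preceding prefix the counters may be arbitrarily high. We show that the relevant runs of $\cA$ on it can nevertheless be tracked by a single one-counter automaton (Section~\ref{sec:profiles}).

\subsection{Draining States}\label{sec:draining}

Fix $\cA=\langle\Sigma,Q,q_0,\delta_\cA,F_\cA\rangle$ and $\cD=\langle\Sigma,P,p_0,\delta_\cD,F_\cD\rangle$. All runs start with counter $0$ unless stated otherwise. By adding a rejecting sink, assume that $\cD$ has a transition for every state and letter. Let $W\ge1$ bound the absolute values of all effects, and put
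\[
N=|Q|\,|P|,\qquad C=NW,\qquad \beta(y)=C(y+C+2).
\]

The product $\cV$ is the 2-VASS with states $Q\times P$ that has a transition $((q,p),\sigma,(e,f),(q',p'))$ whenever $(q,\sigma,e,q')\in\delta_\cA$ and $(p,\sigma,f,p')\in\delta_\cD$. We call $e$ its $\cA$-effect and $f$ its $\cD$-effect. A configuration $(q,p,x,y)$ is \emph{reachable on $u$} if $\cA$ has a run on $u$ ending in $(q,x)$, and $\cD$ has a run on $u$ ending in $(p,y)$. It is \emph{reachable} if this holds for some $u$.

Decidability of the first inclusion is known~\cite{HT18}. We recall a short argument for the bound we need.

\begin{lemma}\label{lem:easy}
Whether $\lang(\cA,0)\subseteq\lang(\cD,0)$ is decidable in elementary time.
\end{lemma}
\begin{proof}
The inclusion fails iff some reachable $(q,p,x,y)$ satisfies one of two conditions. The first is that $q\in F_\cA$ and $p\notin F_\cD$. The second is that some transition $((q,p),\sigma,(e,f),(q',p'))$ has $x+e\ge0$ and $y+f<0$, and $\cA$ accepts some word from $(q',x+e)$. By Fact~\ref{fact:vass}, applied to $\cV$ and to $\cA$, this is expressible by a PA sentence.
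\end{proof}

Until the end of Section~\ref{sec:profiles}, we assume that
\begin{equation}\label{eq:incl}
\lang(\cA,0)\subseteq\lang(\cD,0).
\end{equation}

Call a state $(q,p)$ of $\cV$ \emph{draining} if some path from it to $F_\cA\times P$ visits a state that lies on a simple cycle of negative $\cD$-effect. We use two properties.
\begin{description}
\item[(D1)] A state with a transition to a draining state is draining.
\item[(D2)] If a path from $(q,p)$ to $F_\cA\times P$ has an infix of $\cD$-effect less than $-C$, then $(q,p)$ is draining.
\end{description}
The first is immediate. For the second, remove simple cycles from the infix until fewer than $N$ transitions remain. What remains has $\cD$-effect at least $-C$, so one of the removed cycles is negative.

\begin{lemma}\label{lem:linear}
If $(q,p,x,y)$ is reachable and $(q,p)$ is draining, then $x\le\beta(y)$.
\end{lemma}
\begin{proof}
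Suppose that the configuration is reachable on $u$. There is a path $\pi_1\gamma\pi_2$ from $(q,p)$ to $F_\cA\times P$ in which $\gamma$ is a simple cycle of negative $\cD$-effect, and $\pi_1,\pi_2$ have fewer than $N$ transitions each. Let $k=y+C$, and let $v$ be the word read by $\pi_1\gamma^k\pi_2$.

The $\cD$-effect of $\pi_1\gamma^k$ is less than $C-k=-y$, so $\cD$ is blocked on $uv$. The whole path has at most $N(k+2)$ transitions, so the $\cA$-effect of each of its prefixes is at least $-C(k+2)=-\beta(y)$. If $x>\beta(y)$, then $\cA$ accepts $uv$, contradicting~\eqref{eq:incl}.
\end{proof}

\subsection{Witnesses with a Short Suffix}\label{sec:witness}

A \emph{witness} is a word in $\lang(\cD,0)\setminus\lang(\cA,0)$. For a word $v$, let $R(v)$ be the set of states from which $\cA$ has a path reading $v$ and ending in $F_\cA$, regardless of the counter. Say that $v$ is \emph{draining for} $p\in P$ if $(q,p)$ is draining for every $q\in R(v)$.

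Let $\Lambda$ be the bound of Fact~\ref{fact:dickson} for
\[
\Theta=P\times2^Q\times\{0,\dots,C\},\qquad d=|Q|,\qquad\kappa=6C^2,
\]
and let $H=2C\Lambda$.

\begin{lemma}\label{lem:witness}
Let $w$ be a shortest witness. Then either $|w|\le\Lambda$, or $w=uv$ where $|v|\le\Lambda$, the run of $\cD$ on $u$ ends in a configuration $(p,y)$ with $y\le H$, and $v$ is draining for $p$.
\end{lemma}
\begin{proof}
Write $w=\sigma_1\cdots\sigma_n$, and let $(p_t,y_t)$, for $0\le t\le n$, be the run of $\cD$ on $w$. Put $R_t=R(\sigma_{t+1}\cdots\sigma_n)$. For $q\in R_t$, let $X_t(q)$ be the largest $x$ such that some run of $\cA$ on $\sigma_1\cdots\sigma_t$ ends in $(q,x)$. If there is no such run, or if $q\notin R_t$, put $X_t(q)=-1$. Let $\|X_t\|$ be the maximum of $0$ and the entries of $X_t$. A $\sigma_{t+1}$-transition into $R_{t+1}$ starts in $R_t$, so
\begin{equation}\label{eq:step}
\|X_0\|=0\qquad\text{and}\qquad\|X_{t+1}\|\le\|X_t\|+W.
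\end{equation}

Call a position $t$ \emph{stable} if $y_{t'}\ge y_t-C$ for all $t'\ge t$. Positions $0$ and $n$ are stable. Let $0=t_0<\dots<t_m=n$ be the stable positions, and let $\tau=t_j$ be the least position from which on all positions are stable. We bound $m$ using Fact~\ref{fact:dickson}.

\subparagraph*{The stable positions give a bad sequence.}
Put $\theta_t=(p_t,R_t,\min(y_t,C))$. Suppose that $t<t'$ are stable, $\theta_t=\theta_{t'}$ and $X_t\le X_{t'}$. We claim that the shorter word $w'=\sigma_1\cdots\sigma_t\,\sigma_{t'+1}\cdots\sigma_n$ is a witness, which is a contradiction.

We have $p_t=p_{t'}$, and either $y_t=y_{t'}$ or $y_t\ge C$. As $t'$ is stable, the path of $\cD$ on $\sigma_{t'+1}\cdots\sigma_n$ has nadir at least $-C$. In both cases, $\cD$ accepts $w'$.

Suppose that $\cA$ has an accepting run on $w'$, and let $(q,x)$ be its configuration after $t$ letters. Then $q\in R_{t'}=R_t$, so $0\le x\le X_t(q)\le X_{t'}(q)$. Hence $\cA$ has a run on $\sigma_1\cdots\sigma_{t'}$ ending in $(q,X_{t'}(q))$. By monotonicity, this run extends to an accepting run on $w$, which is impossible. So $w'$ is a witness, and the sequence $(\theta_{t_i},X_{t_i})_{0\le i\le m}$ is bad.

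\subparagraph*{The counter of $\cD$ grows linearly.}
For $i<m$, choose $t^*\in\{t_i+1,\dots,n\}$ with $y_{t^*}$ minimal. Then $t^*$ is stable, so $t^*\ge t_{i+1}$. Since $t_{i+1}$ is stable,
\[
y_{t_{i+1}}\le y_{t^*}+C\le y_{(t_i+1)}+C\le y_{t_i}+W+C.
\]
As $W\le C$, we obtain $y_{t_i}\le2Ci$ for all $i$. If $\tau>0$, it follows that
\begin{equation}\label{eq:tau}
y_{\tau-1}\le y_\tau+W\le2C(j+1).
\end{equation}

\subparagraph*{The vectors grow linearly.}
Let $t<\tau$ and $q\in R_t$. Then $\cV$ has a path from $(q,p_t)$ to $F_\cA\times P$ reading $\sigma_{t+1}\cdots\sigma_n$. Position $\tau-1$ is not stable, so this path has an infix of $\cD$-effect less than $-C$. By (D2) and Lemma~\ref{lem:linear},
\begin{equation}\label{eq:before}
\text{for } t<\tau:\quad \sigma_{t+1}\cdots\sigma_n\text{ is draining for }p_t,\quad\text{and}\quad\|X_t\|\le\beta(y_t).
\end{equation}
Now consider a stable position $t_i$.
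\begin{itemize}
\item If $t_i<\tau$, then $\|X_{t_i}\|\le\beta(2Ci)$ by~\eqref{eq:before}.
\item If $\tau=0$, then $t_i=i$, and $\|X_{t_i}\|\le Wi$ by~\eqref{eq:step}.
\item If $0<\tau\le t_i$, then $t_i=\tau+(i-j)$. By~\eqref{eq:step}, \eqref{eq:tau} and~\eqref{eq:before}, we get $\|X_{t_i}\|\le\beta(2C(j+1))+W(i-j+1)$.
\end{itemize}
In all cases, $\|X_{t_i}\|\le\beta(2C(i+1))+W(i+1)\le6C^2(i+1)$.

\medskip
By Fact~\ref{fact:dickson}, $m+1\le\Lambda$. If $\tau=0$, then $|w|=m\le\Lambda$. Otherwise, take $u=\sigma_1\cdots\sigma_{\tau-1}$ and $v=\sigma_\tau\cdots\sigma_n$. Then $|v|=m-j+1\le\Lambda$. By~\eqref{eq:tau}, $y_{\tau-1}\le H$, and by~\eqref{eq:before}, $v$ is draining for $p_{\tau-1}$.
\end{proof}

\subsection{Computing the Low Profiles}\label{sec:profiles}

Let $u$ be a word on which $\cD$ has a run, ending in $(p,y)$. The \emph{profile} of $u$ is the triple $(p,y,Y)$, where
\[
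Y=\{(q,x): (q,p)\text{ is draining and }(q,p,x,y)\text{ is reachable on }u\}.
\]
The profile is \emph{low} if $y\le H$. Put $B=\beta(H)$. By Lemma~\ref{lem:linear}, a low profile has $Y\subseteq Q\times\{0,\dots,B\}$, so there are finitely many low profiles.

To compute them, we compare each run of $\cA$ with the best run, over \emph{all} words, that reaches the same product state with the same counter of $\cD$. The difference between the two can never decrease. A run that falls more than $B$ behind therefore cannot contribute to a low profile.

\begin{lemma}\label{lem:profiles}
The set of low profiles is computable, in time elementary in $H$ and the sizes of $\cA$ and $\cD$.
\end{lemma}
\begin{proof}
For a draining state $(q,p)$ and $y\in\bbN$, let
\[
\mu(q,p,y)=\max\{x:(q,p,x,y)\text{ is reachable}\}.
\]
This value is undefined if the set is empty, and is at most $\beta(y)$ otherwise, by Lemma~\ref{lem:linear}. By Fact~\ref{fact:vass}, the graph of $\mu$ is effectively PA-definable. The \emph{gap} of a reachable configuration $(q,p,x,y)$ with a draining state is $\mu(q,p,y)-x\ge0$.

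\subparagraph*{Gaps never decrease.}
Consider a step of $\cV$ from a reachable configuration $(q,p,x,y)$ to $(q',p',x+e,y+f)$, where $(q',p')$ is draining. By (D1), $(q,p)$ is draining too. The configuration $(q,p,\mu(q,p,y),y)$ is reachable and, by monotonicity, enables the same transition. Hence $\mu(q',p',y+f)\ge\mu(q,p,y)+e$, that is,
\[
\mu(q',p',y+f)-(x+e)\ \ge\ \mu(q,p,y)-x.
\]

\subparagraph*{Small gaps can be updated letter by letter.}
For a word $u$ on which $\cD$ reaches $(p,y)$, let $G(u)$ be the set of pairs $(q,g)\in Q\times\{0,\dots,B\}$ such that $(q,p)$ is draining and $(q,p,\mu(q,p,y)-g,y)$ is reachable on $u$. If $y\le H$, then all gaps at $y$ are at most $\beta(y)\le B$. In that case, $p$, $y$ and $G(u)$ effectively determine the profile of $u$.

Let $(p,\sigma,f,p')\in\delta_\cD$ with $y+f\ge0$. We claim that, for $0\le g'\le B$, we have $(q',g')\in G(u\sigma)$ iff $(q',p')$ is draining and there are $(q,g)\in G(u)$ and $(q,\sigma,e,q')\in\delta_\cA$ with
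\begin{equation}\label{eq:update}
\mu(q,p,y)-g+e\ =\ \mu(q',p',y+f)-g'\ \ge\ 0.
\end{equation}
Here~\eqref{eq:update} is false if one of its terms is undefined. If the condition holds, we extend the run on $u$ by one transition. Conversely, take a run on $u\sigma$ that witnesses $(q',g')\in G(u\sigma)$. Its last step starts in a draining state, with a gap $g\le g'\le B$. This gives a pair $(q,g)\in G(u)$ that satisfies~\eqref{eq:update}.

\subparagraph*{A one-counter automaton.}
Define an automaton $\cT$ with one counter $y$, whose states are the pairs $(p,G)$ with $p\in P$ and $G\subseteq Q\times\{0,\dots,B\}$. For each $(p,\sigma,f,p')\in\delta_\cD$ and all $G,G'$, it has a transition from $(p,G)$ to $(p',G')$ with effect $f$. This transition is guarded by the set of those $y$ for which $y+f\ge0$ and the rule above transforms $G$ into $G'$. By induction on $|u|$, the configurations of $\cT$ reachable from $((p_0,G(\varepsilon)),0)$ are exactly the $((p,G(u)),y)$ such that $\cD$ reaches $(p,y)$ on $u$.

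Each guard is a PA-definable subset of $\bbN$. By Fact~\ref{fact:pa}, we can compute a threshold $\eta$ and a period $\lambda$ common to all guards. Keep $\min(y,\eta)$ and $y\bmod\lambda$ in the control state, keep $\max(y-\eta,0)$ on the counter, and perform updates in unit steps. This turns $\cT$ into an ordinary one-counter automaton with zero tests, which is a pushdown system. We can therefore decide which of the finitely many configurations of $\cT$ with $y\le H$ are reachable, and read off the low profiles.

All objects constructed have elementary size, and reachability in pushdown systems takes polynomial time. The time bound follows.
\end{proof}

\subsection{Deciding Equivalence and Semi-Deciding Determinization}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
For the first problem, we may assume $c=c'=0$, by the construction preceding Observation~\ref{obs:basic}. We check~\eqref{eq:incl} using Lemma~\ref{lem:easy}, and reject if it fails. It remains to decide whether a witness exists.

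We first test all words of length at most $\Lambda$. We then consider every low profile $(p,y,Y)$ and every word $v$ of length at most $\Lambda$ that is draining for $p$. For each such pair, we test whether
\[
\cD\text{ accepts }v\text{ from }(p,y),\quad\text{and}\quad\cA\text{ accepts }v\text{ from no configuration in }Y.
\]
Let $u$ be any word with this profile. An accepting run of $\cA$ on $uv$ is in a state of $R(v)$ after reading $u$. Since $v$ is draining for $p$, the run is then in a configuration of $Y$. So the test succeeds iff $uv$ is a witness. By Lemma~\ref{lem:witness}, a witness exists iff one of our tests succeeds. By Lemma~\ref{lem:profiles}, the running time is elementary in $\Lambda$ and the input size, and is thus Ackermannian.

For the second problem, add to each net a non-accepting initial state $\iota$ with a loop $(\iota,@,+1,\iota)$ and a $\#$-transition of effect $0$ to the old initial state, where $@$ and $\#$ are fresh letters. This preserves determinism. From counter $0$, the new nets accept
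\[
\bigcup_{c\in\bbN}@^c\#\,\lang(\cA,c)\qquad\text{and}\qquad\bigcup_{c\in\bbN}@^c\#\,\lang(\cD,c).
\]
So the second problem reduces to the first.

For hardness, let $\cD$ be a single accepting state with loops of effect $0$ on all letters, and let $c=c'=0$. By monotonicity, both problems then ask whether $\lang(\cA,0)=\Sigma^*$, which is Ackermann-hard~\cite{HT18}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:equiv}, each of the four properties is a decidable predicate preceded by quantifiers. These are $\exists\cD$ for \unidet and \zerodet, $\exists c\,\exists\cD$ for \existsdet, and $\forall c\,\exists\cD$ for \foralldet. This gives the upper bounds. The lower bounds follow from Theorems~\ref{thm:gap} and~\ref{thm:boolean}, together with Lemma~\ref{lem:binary}.
\end{proof}

\begin{corollary}
There is an algorithm that, given an OCN that is \unidet, halts and outputs a DOCN equivalent to it from every initial counter value. No computable function of the size of the OCN bounds the size of the smallest such DOCN. The analogous statements hold for \zerodet and \existsdet.
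\end{corollary}
\begin{proof}
Enumerate the DOCNs, together with the values $c$ in the case of \existsdet, and test each using Theorem~\ref{thm:equiv}. For \unidet and \zerodet, a computable size bound would make the search finite, and the problem decidable. For \existsdet, consider the nets $\cA$ of Theorem~\ref{thm:gap}. A DOCN for $\lang(\cA,c)$ has a configuration from which it accepts $K_\cM$. In the proof of Lemma~\ref{lem:dichotomy}, the size of the finite automaton for $V$ is bounded in terms of $m$ and $W$ alone, whatever the starting configuration. A computable size bound would thus give a computable bound on the size of such an automaton whenever $\cM$ halts. By the pumping argument in that proof, it would also bound the counters of $\cM'$, and hence the running time of $\cM$, whose steps are counted by one of them. This would decide halting.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

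Together with~\cite{AY22}, our results settle the decidability of all four determinization problems for every alphabet size: each is decidable over one letter, and undecidable over two or more. For \unidet, \zerodet and \existsdet, the difficulty is exactly that of the halting problem. A proposed deterministic equivalent can always be verified, but its size cannot be bounded in advance.

Our classification of \foralldet is not tight. The problem is in $\Pi^0_2$ and is hard for all Boolean combinations of $\Sigma^0_1$ sets, but we have neither proved nor refuted its $\Pi^0_2$-completeness. A related question is whether, for each fixed net $\cA$, the set of values $c$ for which $\lang(\cA,c)$ is a DOCN language is decidable.

It is also natural to ask whether Theorem~\ref{thm:equiv} holds when the deterministic automaton has zero tests. Our proof does not extend directly, since Lemma~\ref{lem:linear} relies on a negative cycle eventually blocking the deterministic run.

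\end{document}
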